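\documentclass{amsart}
\usepackage{amscd, amssymb, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ff{\operatorname{frac}}
\def\init{\operatorname{in}}
\def\length{\operatorname{length}}
\def\Nm{\operatorname{N}}
\def\GL{\operatorname{GL}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakm{\mathfrak{m}}
\def\frakn{\mathfrak{n}}
\def\frakp{\mathfrak{p}}
\def\frakq{\mathfrak{q}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\to{\longrightarrow}
\def\mapsto{\longmapsto}

\begin{document}
\title[Regular invariant rings for actions of prime order]{Regular invariant rings for group actions of prime order}
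\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be an automorphism of prime order of a regular local ring $R$. We prove that the ring of invariants is regular if and only if the elements $r-g(r)$ generate a principal ideal of $R$, as conjectured by Kir\'aly and L\"utkebohmert. There is no restriction on the dimension, the characteristic, or the residue field. Local cohomology reduces the problem to dimension two, where it is solved using weighted initial forms. As a consequence, we sharpen Serre's theorem on regular invariant rings for groups whose order is not divisible by the square of the residue characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\frakm)$ be a regular local ring with residue field $K$, and let $G$ be a finite group of automorphisms of $R$. Suppose for the moment that $G$ acts trivially on $K$. In the \emph{tame} case, where the order of $G$ is a unit, the invariant ring $R^G$ is regular precisely if the image of $G$ in $\GL(\frakm/\frakm^2)$ is generated by pseudoreflections; this is Serre's local form~\cite{Serre} of the theorem of Shephard--Todd and Chevalley~\cite{ST, Chevalley}. In the \emph{wild} case the action need not be linearizable, and $G$ may well act trivially on $\frakm/\frakm^2$. A different criterion is therefore needed, even for a group $G=\langle g\rangle$ of prime order $p$.

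Kir\'aly and L\"utkebohmert~\cite{KL} proposed a criterion in terms of the \emph{augmentation ideal} $(1-g)R$, which is generated by the elements $r-g(r)$ and defines the scheme of fixed points. They proved that $R^G$ is regular if this ideal is principal, conjectured the converse~\cite[Conjecture~9]{KL}, and verified it for $p=2$ and $p=3$. Small primes are special for the following reason. If $R^G$ is regular, with maximal ideal $\frakn$, then $R/\frakn R$ is a complete intersection of rank $p$ over $R^G/\frakn$, and the conjecture asserts that one element generates it as an algebra. This is automatic for $p\le3$, whereas for $p\ge5$ one must rule out fibers such as
\[
K[x,y]/(xy,\ x^2-y^{p-2}).
\]
To our knowledge, the conjecture has remained open for each $p\ge5$. We prove it in full in Theorem~\ref{theorem:main}. Geometrically, the quotient of a regular scheme by a group of prime order is regular exactly when the fixed scheme is a Cartier divisor, see Corollary~\ref{corollary:scheme}.

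One step of our proof resembles the method by which Goel, Jeffries, and Singh~\cite[Theorem~3.1]{GJS} describe the top local cohomology of a modular invariant ring. They build a complex from the group action, understand it generically by Galois theory and in low codimension through the ideals $(1-g)R$, and then apply a local cohomology functor that does not see the remaining locus. In \S\ref{section:local:cohomology} we apply local cohomology to a filtration of $R\otimes_{R^G}R$, and find that a counterexample of least dimension must have dimension two. That case calls for a different argument, given in~\S\ref{section:two}. The two are combined in~\S\ref{section:regular}. In~\S\ref{section:larger} we turn to groups that act trivially on $K$ and have order not divisible by $p^2$, where $p$ is the characteristic of $K$. We prove that if $R^G$ is regular, then $G$ is generated by elements with principal augmentation ideal, and we show that this fails for a group of order $p^2$.

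For earlier work on reflections of local rings, see Serre~\cite{Serre} and Avramov~\cite{Avramov}; for linear actions in the modular case, see Kemper and Malle~\cite{KM} and the recent paper~\cite{Chen}. The counterpart of the conjecture for purely inseparable extensions is Kunz's conjecture on $p$-bases, proved by Kimura and Niitsuma~\cite{KN}; their theorem is not used here. The result that we need from~\cite{KL} is proved in~\S\ref{section:preliminary}, along with some other preliminaries.

\section{Preliminary remarks}
\label{section:preliminary}

Rings are commutative, and group actions are faithful. Regular local rings are Noetherian by definition. For $G$ a finite group acting on a ring $R$, the \emph{norm} of $r\in R$ is the invariant $\Nm(r)\colonequals\prod_{g\in G}g(r)$.

\subsection*{Augmentation ideals}

Let $G=\langle g\rangle$ be a group of prime order $p$ acting on a domain~$R$. The ideal $(1-g)R$ is $G$-stable, and contains $(1-g^i)R$ for each $i$. Since each nonidentity element generates $G$, one has $(1-g^i)R=(1-g)R$ for $0<i<p$.

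\begin{remark}
\label{remark:localize}
Let $\frakq$ be a prime of $R$ containing $(1-g)R$, and set $\frakp\colonequals\frakq\cap R^G$. Then $\frakq$ is $G$-stable, so the norm of an element outside $\frakq$ lies outside $\frakp$. Hence $R_\frakq=R_\frakp$. The group $G$ acts on this ring, with invariant ring $(R^G)_\frakp$, and with augmentation ideal the localization of $(1-g)R$.
\end{remark}

\begin{remark}
\label{remark:free}
Suppose a finite group $G$ acts on a regular local ring $R$, and $R^G$ is regular. Then $R$ is the integral closure of $R^G$ in a Galois extension of degree $|G|$, so it is a finitely generated $R^G$-module. As $R$ is Cohen--Macaulay, the Auslander--Buchsbaum formula shows that it is $R^G$-free, of rank $|G|$.
\end{remark}

The next lemma is due to Kir\'aly and L\"utkebohmert~\cite[Theorem~2]{KL}; we phrase the proof in terms of interpolation.

\begin{lemma}
\label{lemma:monogenic}
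Let $G=\langle g\rangle$ be a group of prime order $p$ acting on a local domain $R$. Then $(1-g)R$ is principal if and only if $R=R^G[t]$ for some $t$. In that case, $1,t,\dots,t^{p-1}$ is a basis for $R$ over $R^G$.
\end{lemma}

\begin{proof}
If $R=R^G[t]$, then $g(t)-t$ generates $(1-g)R$. Conversely, suppose $(1-g)R$ is principal. Since $R$ is local, the ideal has a generator of the form $h\colonequals g(t)-t$.

We claim that $g^i(t)-t$ is a generator as well, for $0<i<p$. If $h$ is a unit, then the residue class of $t$ is moved by $g$, hence by each such $g^i$, and the claim follows. Otherwise $g$ acts trivially on the residue field. Let $\zeta$ be the residue class of the unit $g(h)/h$. Since
\[
g^i(t)-t\ =\ h+g(h)+\dots+g^{i-1}(h),
\]
the residue class of $(g^i(t)-t)/h$ is $1+\zeta+\dots+\zeta^{i-1}$. This sum vanishes for $i=p$, so either $\zeta$ is a primitive $p$-th root of unity, or $\zeta=1$ and the residue characteristic is $p$. In both cases the sum is nonzero for $0<i<p$, which proves the claim.

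Given $r\in R$, we may thus define elements of $R$ by
\[
r_0\colonequals r\qquad\text{and}\qquad r_i\colonequals\frac{g(r_{i-1})-r_{i-1}}{g^i(t)-t}\quad\text{ for }0<i<p.
\]
These are the divided differences of the values $g^j(r)$ at the nodes $g^j(t)$. By Newton's formula,
\[
f(T)\colonequals\sum_{i=0}^{p-1}r_i\prod_{j=0}^{i-1}\big(T-g^j(t)\big)
\]
is the unique polynomial of degree less than $p$ with $f(g^j(t))=g^j(r)$ for all $j$. By uniqueness, its coefficients are fixed by $g$. Hence $r=f(t)$ lies in the $R^G$-span of $1,t,\dots,t^{p-1}$. These elements are linearly independent since $t$ has $p$ distinct conjugates.
\end{proof}

\subsection*{Weighted initial forms}

Let $(R,\frakm)$ be a regular local ring of dimension two, with algebraically closed residue field $K$. Fix generators $x,y$ of $\frakm$, and relatively prime positive integers $a,b$. The \emph{filtration with weights $(a,b)$} consists of the ideals
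\[
F_e\colonequals\big(x^iy^j\mid ai+bj\ge e\big)R.
\]
Its associated graded ring is the polynomial ring $K[X,Y]$, where $X$ and $Y$ are the classes of $x$ and $y$, of degrees $a$ and $b$. Indeed, $K[X,Y]$ surjects onto the associated graded ring since $\frakm F_e\subseteq F_{e+1}$. For injectivity, map further to the associated graded ring of the regular local ring $R[s,t]/(s^a-x,\ t^b-y)$ with respect to its maximal ideal $(s,t)$; the images of $X$ and $Y$ there are algebraically independent. Note that $R$ need not contain a field.

Consequently $\nu(r)\colonequals\max\{e\mid r\in F_e\}$ extends to a valuation on $\ff(R)$, and taking initial forms extends to a homomorphism
\[
\init\colon\ff(R)^\times\to K(X,Y)^\times.
\]
A \emph{form} is a homogeneous element of $K[X,Y]$ for this grading. Up to scalars, the irreducible forms are
\[
X,\qquad Y,\qquad\text{and}\qquad Y^a-\lambda X^b\quad\text{ for }\lambda\in K^\times.
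\]
The quotients of forms of equal degree make up the field $K(T)$, where $T\colonequals Y^a/X^b$. For an irreducible form $Q$, let $v_Q$ denote the $Q$-adic valuation on $K(X,Y)$. The forms displayed above induce the places $T=\infty$, $T=0$, and $T=\lambda$ of $K(T)$, respectively, and
\[
v_X\big(K(T)^\times\big)=b\ZZ,\qquad v_Y\big(K(T)^\times\big)=a\ZZ.
\]

\subsection*{Locally principal ideals}

The following plays the role that \cite[Lemma~2.3]{GJS} has in the study of top local cohomology.

\begin{lemma}
\label{lemma:locally:principal}
Let $(R,\frakm)$ be a Noetherian local unique factorization domain of depth at least three. Let $\fraka$ be a nonzero ideal such that $\fraka_\frakq$ is principal for each prime $\frakq\neq\frakm$. Then $H^2_\frakm(\fraka)=0$. If $H^1_\frakm(\fraka)=0$ as well, then $\fraka$ is principal.
\end{lemma}

\begin{proof}
Write $\fraka=h\frakb$, where $\frakb$ is not contained in any prime of height one. For $\frakq\neq\frakm$, the ideal $\frakb_\frakq$ is principal, so it is the unit ideal. Thus $hR/\fraka$ has finite length. Since $H^i_\frakm(hR)=0$ for $i\le2$, the exact sequence
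\[
\CD
0 @>>> \fraka @>>> hR @>>> hR/\fraka @>>> 0
\endCD
\]
gives $H^1_\frakm(\fraka)\cong hR/\fraka$ and $H^2_\frakm(\fraka)\cong H^1_\frakm(hR/\fraka)=0$.
\end{proof}

\section{Local cohomology of the augmentation ideal}
\label{section:local:cohomology}

\begin{theorem}
\label{theorem:purity}
Let $(R,\frakm)$ be a Noetherian local unique factorization domain of depth at least three. Let $G=\langle g\rangle$ be a group of prime order $p$ acting on $R$, such that $R$ is a free $R^G$-module. If $(1-g)R$ becomes principal upon localizing at each prime other than $\frakm$, then it is principal.
\end{theorem}

\begin{proof}
Consider the homomorphism of $R$-algebras
\[
R\otimes_{R^G}R\to\prod_{j=0}^{p-1}R,\qquad r\otimes s\mapsto\big(r\,g^j(s)\big)_j,
\]
where $R$ acts through the first factor. The source is a free $R$-module, and the map becomes an isomorphism over $\ff(R)$ by Galois theory. Hence the map is injective, and its image $E$ is $R$-free.

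For $0\le i\le p$, let $E_i$ consist of the elements of $E$ whose coordinates with index $j<i$ are zero. Thus $E_0=E$ and $E_p=0$. For $i<p$, projection to the coordinate with index $i$ gives an exact sequence
\begin{equation}
\label{equation:filtration}
\CD
0 @>>> E_{i+1} @>>> E_i @>>> \fraka_i @>>> 0,
\endCD
\end{equation}
where $\fraka_i$ is an ideal of $R$. Since $\fraka_0=R$, the module $E_1$ is a direct summand of $E$, and is therefore free. It is generated by the elements $(g^j(s)-s)_j$ for $s\in R$, so
\[
\fraka_1\ =\ (1-g)R.
\]

We claim that $(\fraka_i)_\frakq$ is nonzero and principal for each $i$ and each prime $\frakq\neq\frakm$. Suppose first that $\frakq$ does not contain $(1-g)R$. For each $k<i$, the elements $g^i(s)-g^k(s)$ with $s\in R$ generate $(1-g)R$, so there is an $s_k$ with $g^i(s_k)-g^k(s_k)\notin\frakq$. The element
\[
\prod_{k<i}\big(g^j(s_k)-g^k(s_k)\big)_j
\]
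of the ring $E$ lies in $E_i$, and its coordinate with index $i$ is not in $\frakq$. Hence $(\fraka_i)_\frakq=R_\frakq$.

Suppose next that $\frakq$ contains $(1-g)R$. By Remark~\ref{remark:localize} and Lemma~\ref{lemma:monogenic}, the ring $R_\frakq$ is generated over its invariant ring by an element $t$. It follows that
\[
E_\frakq\ =\ \Big\{\big(f(g^j(t))\big)_j\ \Big|\ f\in R_\frakq[T]\Big\}.
\]
A polynomial vanishes at the distinct elements $t,g(t),\dots,g^{i-1}(t)$ precisely if it is a multiple of $\prod_{k<i}(T-g^k(t))$. So $(\fraka_i)_\frakq$ is generated by $\prod_{k<i}(g^i(t)-g^k(t))$, and the claim holds.

Lemma~\ref{lemma:locally:principal} now gives $H^2_\frakm(\fraka_i)=0$ for each $i$. By descending induction using~\eqref{equation:filtration}, one has $H^2_\frakm(E_i)=0$ for each $i$. In the exact sequence
\[
\CD
H^1_\frakm(E_1) @>>> H^1_\frakm(\fraka_1) @>>> H^2_\frakm(E_2),
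\endCD
\]
the module on the left is also zero, since $E_1$ is free. Thus $H^1_\frakm(\fraka_1)=0$, and $\fraka_1$ is principal by Lemma~\ref{lemma:locally:principal}.
\end{proof}

\begin{remark}
On the punctured spectrum, $E$ is an iterated extension of trivial line bundles, and the depth hypothesis forces such extensions to split; this use of depth is familiar from Horrocks~\cite{Horrocks}. In dimension two one has $H^2_\frakm(R)\neq0$, and the argument does not apply.
\end{remark}

\section{Rings of dimension two}
\label{section:two}

We first restrict the initial forms of regular parameters of $R^G$. The argument that the sequence of quadratic transforms below terminates is the classical one of Zariski and Abhyankar, see~\cite{Abhyankar}.

\begin{lemma}
\label{lemma:initial}
Let $G$ be a group of prime order $p$ acting on a regular local ring $R$ of dimension two. Assume that $(R^G,\frakn)$ is regular, and that both rings have the same residue field $K$, algebraically closed of characteristic $p$. Suppose $G$ preserves a filtration with weights $(a,b)$, and acts trivially on the associated graded ring $K[X,Y]$. Let $u\in\frakn\smallsetminus\frakn^2$.
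\begin{enumerate}[\quad\rm(1)]
\item Up to a scalar, $\init(u)$ is a power of an irreducible form.
\item If $1<a<p$ and $1<b<p$, then that form is $X$ or $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ acts trivially on $K[X,Y]$, one has
\[
\init(\Nm(x))=X^p\qquad\text{and}\qquad\init(\Nm(y))=Y^p.
\]

(1) In the discrete valuation ring $R^G/uR^G$, one of the elements $\Nm(x)^b$ and $\Nm(y)^a$ divides the other. So there exist $c_1,c_2\in R^G$, one of them equal to $1$, such that $u$ divides $c_1\Nm(x)^b-c_2\Nm(y)^a$. The initial form of this element is $(\alpha X^b-\beta Y^a)^p$, where $\alpha^p$ and $\beta^p$ are the residue classes of $c_1$ and $c_2$. Up to a scalar this is a power of an irreducible form, and hence so is its divisor $\init(u)$.

(2) Consider regular local rings $S$ of dimension two, with $R^G\subseteq S\subseteq\ff(R^G)$, together with generators $z,w$ of the maximal ideal of $S$, such that:
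\begin{itemize}
\item $R^G$ surjects onto the residue field of $S$;
\item $\nu$ is nonnegative on $S$, and positive on $z$ and $w$;
\item $u$ is a unit multiple of a monomial in $z,w$.
\end{itemize}
The ring $R^G$ is an example, with $z=u$. Note that the initial form of a unit of $S$ lies in $K$.

We claim that $S$ may be chosen so that $\nu(z)=\nu(w)$ and $\init(w/z)\notin K$. Suppose this fails for a given $S$, where, say, $\nu(z)\le\nu(w)$. Then there is an element $c\in R^G$, either zero or a unit, for which $w'\colonequals w/z-c$ has positive value. The quadratic transform
\[
S'\colonequals S[w/z]_{(z,w')}
\]
satisfies the three conditions, with generators $z,w'$, since $w=z(w'+c)$. To see that this step cannot be repeated indefinitely, set $\phi\colonequals\Nm(y)^a/\Nm(x)^b$. As $\nu(\phi)=0$ and $\init(\phi)=T^p\notin K$, neither $\phi$ nor $\phi^{-1}$ belongs to $S$. Thus, if $\phi=f_1/f_2$ with $f_i\in S$, then both $f_i$ lie in $(z,w)S$, and both $f_i/z$ lie in $S'$. The least value of a denominator for $\phi$, a nonnegative integer, therefore drops at each step. This proves the claim.

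Fix such an $S$, and set $Z\colonequals\init(z)$ and $\tau\colonequals\init(w/z)$. Then $\tau$ is a nonconstant element of $K(T)$, so it is transcendental over $K$. An element of $S$ of $(z,w)$-adic order $e$ hence has initial form $Z^ef(\tau)$, where $f$ is a nonzero polynomial over $K$. In particular,
\begin{equation}
\label{equation:initial}
X^p=Z^{e_1}f_1(\tau),\qquad Y^p=Z^{e_2}f_2(\tau),\qquad\init(u)=\lambda Z^{e_3}\tau^j,
\end{equation}
for positive integers $e_1,e_2,e_3$, polynomials $f_1,f_2$, an integer $j\ge0$, and $\lambda\in K^\times$. Comparing degrees gives $ae_2=be_1$, so $T^p\in K(\tau)$. Thus $K(\tau)$ equals $K(T)$ or $K(T^p)$, and $\tau$ is a fractional linear function of $T$ or of $T^p$. In either case, $\tau$ has a zero at only one place of $K(T)$, and a pole at only one place. So, up to scalars, exactly two irreducible forms $Q$ satisfy $v_Q(\tau)\neq0$.

Let $Q$ be an irreducible form with $v_Q(\tau)=0$. Since $\init(u)$ is a polynomial, the third equation in~\eqref{equation:initial} gives $v_Q(Z)\ge0$. If the inequality were strict, the first two equations would show that $Q$ divides both $X^p$ and $Y^p$. Hence $v_Q(Z)=0$, and $Q$ does not divide $\init(u)$. Moreover, $Q$ is not a multiple of $X$, for otherwise
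\[
p\ =\ v_X(X^p)\ =\ v_X\big(f_1(\tau)\big)\ \in\ b\ZZ,
\]
whereas $1<b<p$. Similarly, $Q$ is not a multiple of $Y$. The two forms with $v_Q(\tau)\neq0$ are therefore $X$ and $Y$, and no other irreducible form divides $\init(u)$.
\end{proof}

It remains to find a filtration to which the lemma applies. We obtain it by maximizing the first slope of a Newton polygon over all choices of coordinates, as in Hironaka's theory of characteristic polyhedra~\cite{Hironaka}.

\begin{proposition}
\label{prop:two}
Let $G=\langle g\rangle$ be a group of prime order $p$ acting on a regular local ring $(R,\frakm)$ of dimension two. If $R^G$ is regular, then $R=R^G[t]$ for some $t$.
\end{proposition}

\begin{proof}
Let $\frakn$ be the maximal ideal of $R^G$, and set $K\colonequals R^G/\frakn$. By Remark~\ref{remark:free}, the $K$-algebra $R/\frakn R$ has rank $p$; by Nakayama's lemma, it suffices to show that it is generated by one element. The degree of $R/\frakm$ over $K$ divides $p$. If it equals $p$, then $R/\frakn R$ is a field extension of prime degree, and we are done. If $R/\frakm=K$ and $\frakn\not\subseteq\frakm^2$, then the maximal ideal of $R/\frakn R$ is principal, and we are done again. So assume that
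\[
R/\frakm=K\qquad\text{and}\qquad\frakn\subseteq\frakm^2.
\]
We will reach a contradiction.

By \cite[Chapitre~0, 10.3.1]{EGA}, there is a flat extension of $R^G$ to a complete Noetherian local ring $S$, with maximal ideal $\frakn S$, whose residue field is an algebraic closure of $K$. The ring $S$ is regular of dimension two. The ring $R\otimes_{R^G}S$ is free of rank $p$ over $S$, and is local with maximal ideal generated by $\frakm$, so it too is regular of dimension two. Its invariant ring is $S$, by flatness. We may thus assume that $R^G$ is complete, and that $K$ is algebraically closed.

\smallskip
\emph{The tame case.} Suppose $p$ is nonzero in $K$. Then $R^G$ contains a primitive $p$-th root of unity, and $R$ is the direct sum of $p$ eigenspaces for $g$, each a free $R^G$-module. Choose eigenvectors $x,y$ that generate $\frakm$. Neither is invariant, since $\frakn\subseteq\frakm^2$. Each eigenspace thus contains a power of $y$, so each has rank one. Since $x\notin\frakn R$, it generates its eigenspace. But then $x$ divides a power of $y$, which is absurd. From now on, $K$ has characteristic $p$.

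\smallskip
\emph{The choice of weights.} Let $d\ge2$ be the largest integer with $\frakn\subseteq\frakm^d$. For generators $x,y$ of $\frakm$ and a real number $\delta\ge1$, consider the ideal
\[
\frakb\colonequals\big(x^iy^j\mid i+\delta j\ge\delta d\big)R\ =\ y^dR+\big(x^{\lceil\delta e\rceil}y^{d-e}\mid 1\le e\le d\big)R.
\]
Call $(x,y,\delta)$ \emph{admissible} if $\frakn\subseteq\frakb$; this holds whenever $\delta=1$. As $y\notin\frakb$, an admissible triple satisfies
\[
p\ \ge\ \length(R/\frakb)\ >\ \length\big(R/(\frakb+yR)\big)\ =\ \lceil\delta d\rceil.
\]
Increasing $\delta$ to the least of the fractions $\lceil\delta e\rceil/e$, for $1\le e\le d$, does not change $\frakb$. Hence there is an admissible triple with $\delta$ largest possible, and $\delta=b/a$ in lowest terms with $a\le d$. The displayed inequality yields
\[
1\le a\le b<p\qquad\text{and}\qquad 2\le d<p.
\]
Use the filtration with weights $(a,b)$, for which $\frakb=F_{bd}$. Let $\Lambda$ be the image of $\frakn$ in $F_{bd}/F_{bd+1}$, a $K$-vector space of forms of degree $bd$. The following hold for each choice of $x,y$ such that $(x,y,\delta)$ is admissible:
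\begin{enumerate}[\quad\rm(i)]
\item $\Lambda$ is not contained in $KY^d$.
\item If $\delta>1$, then some $u_0\in\frakn$ is congruent to a unit multiple of $y^d$ modulo the monomials $x^{\lceil\delta e\rceil}y^{d-e}$, where $1\le e\le d$. In particular, $Y^d$ occurs in an element of $\Lambda$.
\end{enumerate}
If (i) were false, then $\frakn\subseteq y^dR+F_{bd+1}$, and $\delta$ could be increased. For (ii), note that the listed monomials lie in $\frakm^{d+1}$, while $\frakn\not\subseteq\frakm^{d+1}$.

\smallskip
\emph{The filtration is $G$-stable.} This is clear if $\delta=1$, so let $\delta>1$. Since $F_a=\frakm$, we need only show that $g(y)\in F_b$. If not, then, as $R/yR$ is a discrete valuation ring, one has
\[
g(y)\ =\ c_1y+c_2x^j,
\]
with $c_1\in R$, with $c_2$ a unit, and with $1\le j<\delta$. It follows that $g$ preserves the filtration with weights $(1,j)$. For these weights, the initial form of the invariant $u_0$ from (ii) is a nonzero scalar multiple of $Y^d$. Hence $(\bar c_1Y+\bar c_2X^j)^d=Y^d$, where bars denote residue classes. This is impossible since $\bar c_2\neq0$.

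\smallskip
\emph{The action on $K[X,Y]$ is trivial.} We return to the weights $(a,b)$. The action of $g$ on $K[X,Y]$ is $K$-linear and unipotent, since $(g-1)^p=0$. If $a>1$, the forms of degrees $a$ and $b$ are the scalar multiples of $X$ and $Y$ respectively, so $g$ fixes both. If $a=1$, then, after a linear change of $x,y$ in the case $b=1$, one has
\[
g(X)=X\qquad\text{and}\qquad g(Y)=Y+cX^b
\]
for some $c\in K$. Suppose $c\neq0$, and let $f\in\Lambda$. The polynomial $f(1,Y)$ has degree at most $d$, and takes the same value at the $p$ points $0,c,\dots,(p-1)c$, so it is constant. Thus $\Lambda\subseteq KX^{bd}$. This contradicts (ii) if $b>1$; if $b=1$, it contradicts (i) with $x$ and $y$ interchanged.

\smallskip
\emph{The contradiction.} Since $\frakn^2\subseteq F_{bd+1}$, each nonzero element of $\Lambda$ is the initial form of an element of $\frakn\smallsetminus\frakn^2$, so Lemma~\ref{lemma:initial} applies to it.

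Suppose $a>1$. By part (2) of the lemma, each element of $\Lambda$ is a scalar multiple of a power of $X$ or of $Y$. As $\Lambda$ is a vector space, (ii) forces $\Lambda=KY^d$, contrary to (i).

Suppose $a=1$. By part (1) of the lemma, each element of $\Lambda$ has the form $\ell^d$, with $\ell$ a linear combination of $X^b$ and $Y$. If $\ell_1,\ell_2$ are two independent such combinations, then $\ell_1^d-\ell_2^d$ is a product of $d$ pairwise independent ones, because $p$ does not divide $d$; it is therefore not of the form $\ell^d$. Hence $\Lambda=K\ell^d$ for a single $\ell$, which is nonzero by (i). If $b>1$, then (ii) allows us to take $\ell=Y+\bar cX^b$ with $c\in R$, and we replace $y$ by $y+cx^b$. If $b=1$, we choose new generators $x,y$ of $\frakm$ with $\init(y)=\ell$. In both cases the filtration is unchanged, so the new triple is admissible, and $\Lambda=KY^d$. This contradicts (i).
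\end{proof}

\section{When is the invariant ring regular?}
\label{section:regular}

We can now prove the conjecture of Kir\'aly and L\"utkebohmert, which is the implication $(1)\Rightarrow(2)$ below. The remaining implications are theirs~\cite[Theorem~2]{KL}.

\begin{theorem}
\label{theorem:main}
Let $G=\langle g\rangle$ be a group of prime order acting on a regular local ring $(R,\frakm)$ of dimension $n$. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item The ring $R^G$ is regular.
\item The ideal $(1-g)R$ is principal.
\item There exists $t\in R$ with $R=R^G[t]$.
\end{enumerate}
If $R^G$ and $R$ have the same residue field, these are also equivalent to:
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{3}
\item There are generators $x_1,\dots,x_n$ of $\frakm$ such that $g$ fixes $x_2,\dots,x_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:monogenic}, conditions (2) and (3) are equivalent, and imply that $R$ is free over $R^G$. In that case $R^G$ is Noetherian and regular by faithfully flat descent, see \cite[Theorem~23.7]{Matsumura}.

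We prove that (1) implies (2) by induction on $n$. If $n\le1$, each ideal of $R$ is principal. If $n=2$, use Proposition~\ref{prop:two}. Let $n\ge3$, and let $\frakq\neq\frakm$ be a prime. If $\frakq$ contains $(1-g)R$, then Remark~\ref{remark:localize} shows that $G$ acts on $R_\frakq$ with regular invariant ring, so $(1-g)R$ is principal at $\frakq$ by the inductive hypothesis. If not, it localizes to the unit ideal. Now $R$ is a unique factorization domain of depth $n$, and is $R^G$-free by Remark~\ref{remark:free}. Theorem~\ref{theorem:purity} thus shows that $(1-g)R$ is principal.

Lastly, suppose the residue fields agree, and let $\frakn$ be the maximal ideal of $R^G$. Given (3), we may subtract an invariant from $t$ so that $t\in\frakm$. Then $\frakm=\frakn R+tR$, so the image of $\frakn$ in $\frakm/\frakm^2$ has rank at least $n-1$, giving (4). Given (4), one has $R=R^G[x_1]+\frakm^k$ for each $k$, so
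\[
(1-g)R\ \subseteq\ \bigcap_k\Big(\big(x_1-g(x_1)\big)R+\frakm^k\Big)\ =\ \big(x_1-g(x_1)\big)R,
\]
and (2) follows.
\end{proof}

The theorem determines the singular locus of each quotient of a regular scheme by a group of prime order:

\begin{corollary}
\label{corollary:scheme}
Let $G$ be a group of prime order acting on an integral regular scheme $V$ that is covered by $G$-stable affine open sets. Then $V/G$ is regular at the image of a point $v$ if and only if the ideal of the fixed scheme $V^G$ is principal at $v$. In particular, all local rings of $V/G$ are regular if and only if $V^G$ is an effective Cartier divisor, possibly empty.
\end{corollary}

\begin{proof}
On a $G$-stable affine open set, $V^G$ is defined by the augmentation ideal, which is nonzero. For $v\in V^G$, apply Remark~\ref{remark:localize} and Theorem~\ref{theorem:main}. Outside $V^G$ the action is free, so the quotient map is \'etale, and both conditions hold.
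\end{proof}

The regularity of $R$ cannot be weakened to normality, even when $R$ is free over $R^G$:

\begin{example}
Let $p$ be an odd prime, and let $K$ be a field containing a primitive $p$-th root of unity $\zeta$. Consider the Veronese ring
\[
R\colonequals K[[s^p,\ s^{p-1}t,\ \dots,\ t^p]],
\]
with the automorphism $g$ induced by $s\mapsto\zeta s$ and $t\mapsto t$. The invariant ring $K[[s^p,t^p]]$ is regular, and $R$ is free over it. However, $(1-g)R$ is minimally generated by the $p-1$ monomials $s^{p-1}t,\dots,st^{p-1}$.
\end{example}

\section{Groups of larger order}
\label{section:larger}

Let $G$ be a finite group acting on a regular local ring $R$, and acting trivially on its residue field. The \emph{inertia group} of a prime $\frakq$ is
\[
G_\frakq\colonequals\{g\in G\mid(1-g)R\subseteq\frakq\}.
\]
If a normal subgroup $H$ contains $G_\frakq$, then $R^H$ is \'etale over $R^G$ after localizing at $\frakq\cap R^G$, see \cite[Expos\'e~V, \S2]{SGA}. Serre~\cite{Serre} observed that if $R^G$ is regular, then $G$ is generated by the groups $G_\frakq$ with $\frakq$ of height one. Indeed, if $H$ is the subgroup that they generate, then $R^G\subseteq R^H$ is \'etale in codimension one, and hence \'etale by purity of the branch locus~\cite{Auslander}. The residue field extension is then separable as well as purely inseparable, so $R^H=R^G$.

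Thus $G$ is generated by elements whose fixed schemes contain a divisor. In the following case, one may take the fixed schemes to \emph{be} divisors:

\begin{theorem}
\label{theorem:larger}
Let $(R,\frakm)$ be a regular local ring with residue field $K$ of characteristic $p>0$. Let $G$ be a finite group acting on $R$, trivially on $K$, whose order is not divisible by $p^2$. If $R^G$ is regular, then $G$ is generated by elements $g$ for which $(1-g)R$ is principal.
\end{theorem}

\begin{proof}
Let $H$ be the normal subgroup generated by the elements with principal augmentation ideal, and let $P$ be the kernel of $G\to\GL(\frakm/\frakm^2)$. Each $g\in P$ acts trivially on each $\frakm^i/\frakm^{i+1}$. So if $g$ has order $e$, and $g(r)-r$ lies in $\frakm^i\smallsetminus\frakm^{i+1}$, then
\[
0\ =\ g^e(r)-r\ \equiv\ e\big(g(r)-r\big)\mod\frakm^{i+1},
\]
and $p$ divides $e$. Hence $P$ is a $p$-group, and has order $1$ or $p$.

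Let $\frakq=hR$ be a prime of height one. If $g\in G_\frakq\smallsetminus P$, then $(1-g)R$ is contained in $hR$ but not in $\frakm^2$, so it equals $hR$, and $g\in H$. Since a group is generated by the complement of any proper subgroup, it follows that
\begin{equation}
\label{equation:inertia}
G_\frakq\subseteq H\qquad\text{or}\qquad G_\frakq\subseteq P.
\end{equation}
In particular $G=HP$. Suppose that $G\neq H$. Then $P=\langle g\rangle$ has order $p$, one has $G=H\times P$, and the order of $H$ is prime to $p$.

A nonidentity element of $H$ with principal augmentation ideal acts on $\frakm/\frakm^2$ as a pseudoreflection. By Serre's theorem in the tame case, recalled in the introduction, $R^H$ is regular. Theorem~\ref{theorem:main}, applied to the action of $P$ on $R^H$, gives $R^H=R^G[t]$ for some $t$. The ring $R^H\otimes_{R^G}R^P$ is free over $R^P$, and its natural map to $R$ is generically an isomorphism by Galois theory. It may therefore be identified with the subring $R^P[t]$ of $R$.

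Let $\frakp$ be a height one prime of $R^G$. By~\eqref{equation:inertia}, one of the normal rings $(R^H)_\frakp$ and $(R^P)_\frakp$ is \'etale over $(R^G)_\frakp$. Their tensor product is then normal, so it equals $R_\frakp$. Being free over the normal ring $R^P$, the ring $R^P[t]$ is a reflexive $R^G$-module, and is thus the intersection of these localizations. Hence $R=R^P[t]$. But then $(1-g)R$ is principal, so $g\in H$, a contradiction.
\end{proof}

For each prime $p$, the conclusion fails for a group of order $p^2$:

\begin{example}
Let $K$ be a field containing $\FF_{p^2}$, and set $S\colonequals K[[u,v]]$. The ring
\[
R\colonequals S[x,y]\big/\big(x^p-u^{2p-1}v^{p-2}y-u,\ \ y^p-u^{p-2}v^{2p-1}x-v\big)
\]
is local, and is $S$-free with basis $x^iy^j$ for $0\le i,j<p$. The relations place $u$ and $v$ in the square of the maximal ideal, so $R$ is regular of dimension two. For $\lambda\in\FF_{p^2}$, both relations are preserved by the $S$-algebra map
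\[
g_\lambda\colon\quad x\mapsto x+\lambda u^2v,\qquad y\mapsto y+\lambda^p uv^2.
\]
This defines an action on $R$ of the additive group $G$ of $\FF_{p^2}$, trivial on the residue field. Since $S$ is normal and $R$ has rank $|G|$ over $S$, the invariant ring is $S$, which is regular. On the other hand, for each $\lambda\neq0$ one has
\[
(1-g_\lambda)R\ =\ uv\,(u,v)R,
\]
and this is not principal since $(u,v)R$ has height two. Thus no element of $G$, other than the identity, has a principal augmentation ideal.
\end{example}

\end{document}
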